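\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Eff}{Eff}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{\normalsize\textbf{Log del Pezzo surfaces of Picard number three\\ with arbitrarily many extremal rays}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number of extremal rays of a klt Fano variety cannot be bounded in terms of its dimension and Picard number. This happens already in the first possible case, for surfaces of Picard number $3$, and the surfaces can be chosen to have only five singular points.
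\end{abstract}

\tableofcontents

\section{Introduction}

By the Cone Theorem, the cone of curves of a klt Fano variety has finitely many extremal rays, and these are the possible first steps of a minimal model program. The theorem gives no bound on their number. It is natural to ask whether there is a bound which does not depend on the singularities.

\begin{quest}[Boundedness of extremal rays]\label{question}
Fix $d$ and $\rho$. Is the number of extremal rays of $\NE(X)$ bounded, as $X$ runs over the $\Q$-factorial klt Fano varieties of dimension $d$ and Picard number $\rho$?
\end{quest}

The answer is trivially yes if $d=1$ or $\rho\le 2$. Our main result gives a negative answer for surfaces of every other Picard number.

\begin{thm}\label{theorem}
Let $\rho\ge 3$ and $N\ge 1$ be integers. There is a log del Pezzo surface $X$ of Picard number $\rho$ with at least $N$ negative curves, hence with at least $N$ extremal rays.

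If $\rho=3$, then $X$ can be chosen to have exactly five singular points: three of type $A_1$, and two cyclic quotient singularities of the same order $r<6^N$.
\end{thm}

\begin{cor}\label{corollary}
Let $d\ge 2$.
\begin{enumerate}
\item The answer to Question \ref{question} is negative if $\rho\ge 4$, and also if $\rho=3$ and $d$ is even.
\item Let $X$ run over the klt Fano varieties of dimension $d$ whose class group has rank $\rho$. The number of extremal rays of $\Eff(X)$ is bounded if and only if $\rho\le 2$.
\end{enumerate}
\end{cor}

Apart from standard facts on toric varieties and singularities, we use two results from deformation theory. The first is due to Hacking and Prokhorov \cite[Proposition 3.1]{HP} and the second to Kodaira \cite{Ko}. We state the special cases that we need.

\begin{thm}[No local-to-global obstructions]\label{HP}
Let $X$ be a log del Pezzo surface. Then the restriction map of deformation spaces
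$$\Def(X)\to\prod_{x\in\operatorname{Sing}X}\Def(X,x)$$
is smooth. In particular, any choice of deformations of the germs $(X,x)$ over a disc is induced by a deformation of $X$ over a smaller disc.
\end{thm}

\begin{thm}[Stability of $(-1)$-curves]\label{Kodaira}
Let $\mathcal S\to\Delta$ be a smooth proper family of complex surfaces over a disc, and let $C$ be a $(-1)$-curve on the fibre $S_0$. After shrinking $\Delta$, there is a family of $(-1)$-curves $C_t\subset S_t$ with $C_0=C$.
\end{thm}

Several earlier results point towards a positive answer to Question \ref{question}. A $\Q$-factorial toric Fano variety has at most $\binom{d+\rho}{d-1}$ invariant curves, and they generate its cone of curves. For fixed $\epsilon>0$, the $\epsilon$-lc Fano varieties of dimension $d$ form a bounded family, by Alexeev \cite{A} for $d=2$ and by Birkar \cite{B} in general; see \cite{CLZ} for the behaviour of cones in such families. Nikulin \cite{N} proved boundedness for smooth surfaces with polyhedral cone of curves and given Picard number $\rho\ge3$, provided that the self-intersections and the genera of the negative curves are bounded. Finally, Liu and Xie \cite{LX} showed that the Picard number of a log del Pezzo surface does bound the number of its singular points, by $2\rho+2$. We do not know a printed source for Question \ref{question} in the above form, nor an earlier example answering it.

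The construction is explicit up to one deformation. We blow up the identity of the torus in a centrally symmetric toric surface and divide by inversion. On the quotient the blow-up is crepant, and good rational approximations of the slope of a ray of the fan give negative curves. A deformation then makes the anticanonical divisor ample. The ingredients are known separately. The quotient of the torus by inversion is the affine Cayley cubic; see \cite{C}. One-parameter subgroups are a familiar source of negative curves on toric surfaces blown up at the identity, through the relation between Seshadri constants and lattice width; see \cite{AI,CLTU}.

\begin{rem}
Our results leave Question \ref{question} open when $\rho=3$ and $d\ge3$ is odd. For the cone of effective divisors, Corollary \ref{corollary} covers all cases.
\end{rem}

\section{Notations and conventions}

We work over $\C$ and follow the terminology of \cite{KM}. A \emph{klt Fano variety} is a projective variety $X$ with klt singularities and $-K_X$ ample. In dimension $2$ it is called a \emph{log del Pezzo surface}. Such a surface is rational and has quotient singularities, so it is $\Q$-factorial. We write $\NE(X)$ for the closed cone of curves, and $\Eff(X)\subset\Cl(X)\otimes\R$ for the cone generated by the effective Weil divisors.

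\begin{defn}
A \emph{negative curve} on a $\Q$-factorial projective surface $X$ is an irreducible curve $C$ with $C^2<0$.
\end{defn}

A negative curve spans an extremal ray of $\NE(X)$. Distinct negative curves span distinct rays, because their intersection number is nonnegative.

\begin{defn}
A \emph{symmetric Fano polygon} is a two-dimensional convex polygon $P\subset\R^2$ such that $P=-P$ and all the vertices of $P$ are primitive vectors of $\Z^2$.
\end{defn}

The cones over the faces of such a polygon form a fan, whose toric surface $V_P$ is a log del Pezzo surface. We write $D_v$ for the invariant curve corresponding to a vertex $v$, and $x,y$ for the coordinates on the open torus. Our reference for toric surfaces is \cite{F}.

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{theorem}]
Put $k=\rho-1\ge2$.

\medskip
\emph{Step 1. The polygon.}
For $j\ge1$ define positive integers $p_j,n_j$ by
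$$p_j+n_j\sqrt2=(1+\sqrt2)^{2j-1}.$$
Then $2n_j^2-p_j^2=1$. So $p_j$ and $n_j$ are coprime, and the fractions $p_j/n_j$ increase strictly from $1$ to $\sqrt2$. Moreover,
$$n_j(n_j\sqrt2-p_j)=\frac{n_j}{n_j\sqrt2+p_j}<\frac12 .$$
It follows that any integers $q,r>0$ with
\begin{equation}\label{slope}
\frac{p_N}{n_N}<\frac qr<\sqrt2
\end{equation}
satisfy
\begin{equation}\label{approx}
0<n_j\Bigl(n_j\frac qr-p_j\Bigr)<\frac12\qquad\text{for } 1\le j\le N.
\end{equation}
We claim that there is a symmetric Fano polygon $P$ with exactly $2k$ vertices, having two adjacent vertices
$$v=(r,-q),\qquad w=(0,1)$$
for which \eqref{slope} holds.

If $k=2$, take $r=n_{N+1}$ and $q=p_{N+1}$, and let $P$ be the parallelogram with vertices $\pm v,\pm w$. Since $n_1=1$ and $n_{j+1}=2p_j+3n_j<6n_j$, we have $1<r<6^N$.

If $k>2$, choose a prime $L>k^2$, and let $P_0$ be the convex hull of the $2k$ primitive vectors $\pm(i,L-i^2)$, where $1\le i\le k$. On this set of vectors the linear form $(a,b)\mapsto 2ia+b$ attains its maximum only at $(i,L-i^2)$. Hence all $2k$ vectors are vertices, and $P_0$ is a symmetric Fano polygon. After applying an element of $\mathrm{GL}_2(\Z)$, we may assume that $P_0$ has adjacent vertices $(a_0,b_0)$ and $(0,1)$ with $a_0>0$.

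Fix an irrational number $\theta$ with $p_N/n_N<\theta<\sqrt2$. For a prime $\ell$ put $c=\lfloor\ell\theta\rfloor$, and let $P$ be the image of $P_0$ under the linear map
$$(a,b)\longmapsto(\ell a,\ b-ca).$$
If $(a,b)$ is a vertex of $P_0$, then $\gcd(a,b-ca)=1$, so its image is primitive unless $\ell$ divides $b-ca$. This cannot happen if $a=0$, as then $b=\pm1$. If $a\ne0$, it cannot happen for large $\ell$, because $(b-ca)/\ell$ tends to the irrational number $-a\theta$. Thus $P$ is a symmetric Fano polygon for large $\ell$. The vertex $(0,1)$ is fixed, and $(a_0,b_0)$ is sent to $(r,-q)$ with $r=\ell a_0$ and $q=ca_0-b_0$. Since $q/r$ tends to $\theta$, the claim follows.

\medskip
\emph{Step 2. One-parameter subgroups.}
Let $V=V_P$. For $1\le j\le N$, let $C_j\subset V$ be the closure of the subtorus $\{x^{p_j}y^{n_j}=1\}$. We show that
\begin{equation}\label{square}
C_j^2=2n_j\Bigl(n_j\frac qr-p_j\Bigr)<1 .
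\end{equation}

Drop the index $j$, and put $m=(p,n)$ and $u=(n,-p)$. The subtorus is parametrised isomorphically by the one-parameter subgroup $\lambda_u(s)=(s^n,s^{-p})$. We have
$$u=\alpha v+\beta w,\qquad \alpha=\frac nr>0,\qquad \beta=n\frac qr-p>0 .$$
So $\lambda_u$ extends to a morphism $\PP^1\to V$ which sends $0$ to the point $D_v\cap D_w$, and $\infty$ to the point $D_{-v}\cap D_{-w}$.

Near $D_v\cap D_w$, the divisors $rD_v$ and $rD_w$ are defined by the characters $x$ and $x^qy^r$. These pull back under $\lambda_u$ to $s^{r\alpha}$ and $s^{r\beta}$. The same computation applies at the opposite point. Therefore
$$D_{v}\cdot C=D_{-v}\cdot C=\alpha,\qquad D_{w}\cdot C=D_{-w}\cdot C=\beta,$$
and $C$ is disjoint from the other invariant curves. Taking the divisor of the function $x^py^n-1$ gives
$$C\sim\sum_{z}\max\{0,-\langle m,z\rangle\}\,D_z,$$
where $z$ runs over the vertices of $P$. Since $\langle m,v\rangle=-r\beta$ and $\langle m,w\rangle=r\alpha$, we obtain
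$$C^2=r\beta\,D_v\cdot C+r\alpha\,D_{-w}\cdot C=2r\alpha\beta .$$
Together with \eqref{approx}, this proves \eqref{square}.

\medskip
\emph{Step 3. The quotient by inversion.}
As $P=-P$, the inversion $(x,y)\mapsto(x^{-1},y^{-1})$ extends to an involution $\iota$ of $V$. It sends the orbit of a cone $\sigma$ to the orbit of $-\sigma$, so it has no fixed point outside the open torus. Its fixed points are thus the four points $(\pm1,\pm1)$, and it acts by $-1$ on their tangent spaces.

Let $X_0=V/\iota$. The fixed points give four singular points of type $A_1$, and $V\to X_0$ is \'etale away from them. Hence $X_0$ is a log del Pezzo surface. Its other singular points lie among the $k$ images of the torus-fixed points of $V$. If $k=2$, all four maximal cones have determinant $r$, so these are two cyclic quotient singularities of order $r$.

In the exact sequence
$$0\to\Q^2\to\bigoplus_z\Q D_z\to\Cl(V)\otimes\Q\to0,$$
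the involution acts by $-1$ on the first term, and it permutes the $2k$ divisors $D_z$ freely. Taking invariants gives $\rho(X_0)=k$.

Let $V'\to V$ be the blow-up of the point $(1,1)$, and let $o\in X_0$ be the image of this point. The involution lifts to $V'$, and it fixes the exceptional curve pointwise. Let $\pi\colon V'\to Y=V'/\iota$ be the quotient map. Then $Y\to X_0$ is the minimal resolution of the $A_1$ point $o$, and is an isomorphism elsewhere. In particular, $K_Y$ is the pullback of $K_{X_0}$.

Let $C_j'\subset V'$ be the birational transform of $C_j$, and put $G_j=\pi(C_j')$. The curve $C_j$ is smooth at $(1,1)$, so $(C_j')^2=C_j^2-1$. The involution preserves $C_j'$ and acts on it by $s\mapsto s^{-1}$. Thus the curves $G_j$ are distinct, and $\pi^*G_j=C_j'$. By \eqref{square}, and because $G_j$ is not contracted by $Y\to X_0$, we have
\begin{equation}\label{negative}
G_j^2=\frac{C_j^2-1}{2}<0,\qquad K_Y\cdot G_j<0 .
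\end{equation}

Let $f\colon S_0\to Y$ be the minimal resolution, and let $E_1,\dots,E_e$ be its exceptional curves. Then $S_0$ is also the minimal resolution of $X_0$, so
\begin{equation}\label{picard}
\rho(S_0)=k+1+e .
\end{equation}
Let $\Gamma_j\subset S_0$ be the birational transform of $G_j$. The divisors $f^*G_j-\Gamma_j$ and $f^*K_Y-K_{S_0}$ are effective and $f$-exceptional. Hence \eqref{negative} gives $\Gamma_j^2<0$ and $K_{S_0}\cdot\Gamma_j<0$. By adjunction, each $\Gamma_j$ is a $(-1)$-curve.

\medskip
\emph{Step 4. Smoothing one singular point.}
By Theorem \ref{HP}, there is a deformation $\mathcal X\to\Delta$ of $X_0$, over a disc with coordinate $t$, which is locally trivial at every singular point other than $o$, and which near $o$ has the form
$$z_1z_2=z_3^2-t^2 .$$
We shrink $\Delta$ whenever necessary. These local descriptions show that $K_{\mathcal X/\Delta}$ is $\Q$-Cartier. Ampleness is an open condition, so $-K_{X_t}$ is ample for every $t$. For $t\neq0$, the singularities of $X_t$ are those of $X_0\setminus\{o\}$. Hence $X_t$ is a log del Pezzo surface, and if $k=2$ it has the five singular points stated in the theorem.

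The family has a simultaneous minimal resolution $\mathcal S\to\mathcal X$. Indeed, near $o$ we take Atiyah's small resolution \cite{At}, which is the blow-up of the ideal $(z_1,z_3-t)$. Near each of the other singular points we take the product of its minimal resolution with $\Delta$. Then $\mathcal S\to\Delta$ is smooth and proper, with central fibre $S_0$. Each $E_i$ extends to a family of curves $E_{i,t}\subset S_t$. For $t\ne0$, the exceptional curves of the induced morphism $f_t\colon S_t\to X_t$ are exactly $E_{1,t},\dots,E_{e,t}$.

The surfaces $S_t$ are rational and diffeomorphic to one another, so $\rho(S_t)=b_2(S_t)$ is constant. By \eqref{picard}, for $t\ne0$ we get
$$\rho(X_t)=\rho(S_t)-e=k+1=\rho .$$

\medskip
\emph{Step 5. The negative curves survive.}
By Theorem \ref{Kodaira}, the curves $\Gamma_1,\dots,\Gamma_N$ extend to families of $(-1)$-curves $\Gamma_{j,t}\subset S_t$. Fix $t\neq0$. All intersection numbers between the curves $\Gamma_{j,t}$ and $E_{i,t}$ are the same as on $S_0$. In particular, each of these $N+e$ curves has negative self-intersection and meets the others nonnegatively, so they are pairwise distinct. Thus the images $G_{j,t}=f_t(\Gamma_{j,t})$ are $N$ distinct irreducible curves on $X_t$.

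Write $f^*G_j=\Gamma_j+\sum_i a_{ij}E_i$. The divisor $\Gamma_{j,t}+\sum_i a_{ij}E_{i,t}$ is orthogonal to every $E_{i,t}$, so it equals $f_t^*G_{j,t}$. Therefore
$$G_{j,t}^2=\Bigl(\Gamma_{j,t}+\sum_i a_{ij}E_{i,t}\Bigr)^2=\Bigl(\Gamma_j+\sum_i a_{ij}E_i\Bigr)^2=G_j^2<0$$
by \eqref{negative}. So $X=X_t$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
(1) The case $d=2$ is Theorem \ref{theorem}. Suppose that $d\ge3$ and $\rho\ge4$, and let $X$ be a surface as in the theorem, of Picard number $\rho-1$. Then $X\times\PP^{d-2}$ is a Fano variety with quotient singularities and Picard number $\rho$. Its cone of curves is $\NE(X)\times\R_{\ge0}$, which has at least $N$ extremal rays.

Now suppose that $d=2m$ and $\rho=3$. Take $X$ as in the theorem, of Picard number $3$, and let $Z=X^m/\mathfrak S_m$ be its symmetric power. The diagonals have codimension $2$, so $X^m\to Z$ is \'etale in codimension one. Hence $Z$ is a Fano variety with quotient singularities; in particular it is $\Q$-factorial and klt. Since $H^1(X,\mathcal O_X)=0$, we have $N^1(X^m)=N^1(X)^{\oplus m}$. Pullback identifies $N^1(Z)$ with the invariant part, which consists of the classes $\sum_i\mathrm{pr}_i^*D$ with $D\in N^1(X)$. Such a class is nef if and only if $D$ is nef. So $\rho(Z)=3$, and the nef cones of $Z$ and $X$ are isomorphic. By duality, $\NE(Z)\cong\NE(X)$.

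(2) A convex cone of dimension at most $2$ has at most two extremal rays, so assume that $\rho\ge3$. For $d=2$ the assertion is Theorem \ref{theorem}, because the negative curves of $X$ span distinct extremal rays of $\Eff(X)$. It remains to raise the dimension by one without changing the class group or the effective cone.

Let $Z$ be a klt Fano variety of dimension at least $2$. Choose $l$ such that $A=-lK_Z$ is very ample and gives a projectively normal embedding, and let $Z'$ be the projective cone over $Z$ in this embedding. Then $Z'$ is klt \cite[Lemma 3.1]{K}. It is Fano, since $-K_{Z'}$ is $\Q$-linearly equivalent to $1+1/l$ times a hyperplane section. The complement of the vertex is the total space of the line bundle $\mathcal O_Z(A)$. Hence pullback gives an isomorphism $\Cl(Z)\to\Cl(Z')$, written $D\mapsto D'$, and
$$H^0(Z',D')=\bigoplus_{i\ge0}H^0(Z,D-iA).$$
As $|A|\ne\emptyset$, this space is nonzero if and only if $H^0(Z,D)\ne0$. Thus $\Eff(Z')\cong\Eff(Z)$.
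\end{proof}

\begin{rem}
The section defining a negative curve belongs, up to a scalar, to every homogeneous system of generators of the Cox ring. So the number of generators of the Cox ring is also unbounded for log del Pezzo surfaces of Picard number $3$.
\end{rem}

\begin{rem}
The choice of $\sqrt2$ is only for convenience. Let $v=(r,-q)$ and $w=(0,1)$ be adjacent vertices of any symmetric Fano polygon, with $r>0$. Steps 2 to 5 give a negative curve for every reduced fraction $p/n$ with
$$0<\frac qr-\frac pn<\frac1{2n^2},$$
and its self-intersection is $n^2(q/r-p/n)-1/2$. The bound $1/(2n^2)$ is the one in Legendre's criterion for convergents of continued fractions.
\end{rem}

\begin{rem}
For $\rho=3$, the divisor $rK_X$ is Cartier and $r<6^N$. So the largest number of extremal rays of a log del Pezzo surface of Picard number $3$ and Cartier index at most $I$ is at least $\lfloor\log_6I\rfloor$. We do not know its true order of growth.
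\end{rem}

\end{document}
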